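# REGULAR SUBALGEBRAS OF C\*-ALGEBRAS AND FELL BUNDLES

Claude

*Autonomous unpublished manuscript*

*Keywords: C\*-algebras, Cartan subalgebras, inverse semigroups, Fell bundles, pseudo-expectations.*

> R. Exel proved that a separable C\*-algebra with a noncommutative Cartan subalgebra is the reduced algebra of a Fell bundle over an inverse semigroup. We obtain Fell bundle models with neither his maximality condition nor a conditional expectation. For every regular inclusion $B\subseteq A$, the quotient of $A$ by a canonical ideal, which is zero under Exel's hypotheses, is the essential algebra of an aperiodic Fell bundle over a canonical enlargement of $B$. Along the way we answer a question of Zarikian on regular inclusions. We also show that aperiodicity is equivalent to uniqueness of the pseudo-expectation for regular inclusions, but not in general.

## 1. Introduction

Extending Renault's theorem on Cartan subalgebras [R], Exel showed in [E, 14.5] that a separable C\*-algebra $A$ is the reduced algebra of a Fell bundle over an inverse semigroup, with a given subalgebra $B$ as unit fiber, provided that

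- (Reg) $B$ contains an approximate unit for $A$, and its normalizers generate $A$,
- (Max′) every virtual commutant of $B$ in $A$ has range in $B$,
- (Exp) there is an almost faithful conditional expectation onto $B$.

Kwaśniewski and Meyer removed separability and identified the bundles that occur [KM1]. They also introduced *essential* cross-sectional algebras [KM2], which accommodate the non-Hausdorff phenomena studied by Exel and Pitts [EP]. Taylor [T] obtained essential models for aperiodic inclusions with a suitable expectation into the local multiplier algebra.

The most recent results we know of are in [KM4]. For simple $B$ with trivial relative commutant in $M(A)$, a pseudo-expectation may replace the expectation in (Exp). For a *topologically graded* inclusion, that is, one already known to be an exotic crossed product, an aperiodic essential model exists if $B$ detects ideals in all intermediate algebras. Each of these theorems needs $B$ to be maximal in some sense, and needs an expectation or a grading as part of the data.

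Our aim is to see what follows from (Reg) alone. Suppose that a group $G$ acts on a simple algebra $B$, and let $N$ be the subgroup acting by inner automorphisms. If $N$ is nontrivial then (Max′) fails for $B\subseteq B\rtimes_r G$, but one may absorb $N$ into the unit fiber and let $G/N$ do the grading. We show that this can always be done. We attach to any regular inclusion two intermediate algebras
$$B\subseteq B^{\rm v}\subseteq B^{\rm q}\subseteq A,$$
and an ideal $\mathfrak g$ of $A$ with $\mathfrak g\cap B=0$. The algebra $B^{\rm v}$ is spanned by the ranges of the virtual commutants, and $B^{\rm q}$ by the *quasi-inner* slices. The ideal $\mathfrak g$ vanishes if there is an almost faithful pseudo-expectation, and also if $B$ detects ideals, for instance if $A$ is simple.

Our main result, Theorem (7.1), says the following.

**(a)** *If $\mathfrak g=0$, then $A$ is the essential algebra of an aperiodic Fell bundle with unit fiber $B^{\rm q}$. For an arbitrary regular inclusion this applies to $A/\mathfrak g$.*

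**(b)** *If there is an almost faithful conditional expectation, or merely a local one, then $A$ is the essential algebra of a Fell bundle with unit fiber $B^{\rm v}$.*

Under (Max′) one has $B^{\rm v}=B$, and (b) gives back the decomposition theorems of [E] and [KM1]. Part (a) assumes no maximality, expectation, grading or separability. For abelian $B$ both enlargements equal $B'\cap A$, and our results should then be compared with [BN] and [P].

The price is the larger unit fiber; for $B=\mathbb C1$ it is all of $A$. Our second result, Theorem (8.1), says when the enlargement is small: $B$ detects ideals in all intermediate algebras if and only if $\mathfrak g=0$ and $B^{\rm q}$ lies in the injective envelope of $B$, if and only if there is a unique pseudo-expectation and it is faithful. This answers Zarikian's question [Z1, Question 3.2.1], the regular case of [PZ, 7.1, Q6], which [KM4] settles for topologically graded inclusions.

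We also settle the question, raised in [KM3, Remark 7.5] and again in [Z2], of whether uniqueness of the pseudo-expectation is equivalent to aperiodicity. The answer is yes for regular inclusions (4.5) and no in general (9.1).

Let us describe the method. We compress a normalizer to smaller and smaller hereditary subalgebras of $B$ until its numerical range stabilizes. Either this range is then tiny, or in each irreducible representation it is a convex subset of a thin annulus, and hence almost a point. In the second case we can manufacture representations and pseudo-expectations with prescribed values.

The use of numerical ranges goes back to Kishimoto's work on automorphisms [Ki], and the use of excision in this setting to [KM3]. For automorphisms, the link between Kishimoto's condition and injective envelopes comes from [Ki] and [H3]. Lemma (5.1) is an adaptation of Exel's key identity [E, 11.5].

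Part One, sections (2–5), studies individual slices. Part Two, sections (6–9), builds the Fell bundles and proves the main results.

---

## PART ONE: Slices and pseudo-expectations

---

## 2. Slices and injective envelopes

**2.1. Standing Hypothesis.** Until the end of section (8), $B$ is a nonzero *regular* subalgebra of a C\*-algebra $A$. That is, $B$ contains an approximate unit for $A$, and the *normalizers*, the elements $m$ with $m^*Bm\cup mBm^*\subseteq B$, span a dense subspace.

Ideals are closed and two-sided, $J^\perp$ is the annihilator of $J$, and $XY$ denotes the closed linear span of the products.

A *slice* is a closed $B$-sub-bimodule of $A$ consisting of normalizers. We use the following facts from [E, §§10, 13]; see [KM1, §2] for the nonseparable case. Every normalizer lies in a slice. The slices form an inverse semigroup, ordered by inclusion, whose idempotents are the ideals of $B$. A slice $M$ is an imprimitivity bimodule between $R(M)=MM^*$ and $S(M)=M^*M$, and its subslices are the $MJ$, with $J$ an ideal of $S(M)$.

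A *virtual commutant* is a $B$-bimodule map from an ideal of $B$ into $A$.

Let $I(B)$ be Hamana's injective envelope. A *pseudo-expectation* is a completely positive contractive (c.p.c.) map $E:A\to I(B)$ which is the identity on $B$. Such maps exist and are $B$-bimodule maps. One calls $E$ *almost faithful* if its kernel contains no nonzero ideal. We say that $B$ *detects ideals* in $A$ if every nonzero ideal of $A$ meets $B$ nontrivially.

**2.2. Facts.** (See [H1], [H2], [FP], and [BL, §4.2] for nonunital $B$.)

1. A c.p.c. map on $I(B)$ which is completely isometric on $B$ is completely isometric. A c.p.c. map $I(B)\to I(B)$ which fixes $B$ pointwise is the identity.
2. $I(B)$ is a monotone complete C\*-algebra containing the local multiplier algebra $M_{\rm loc}(B)$. Its center is $B'\cap I(B)$.
3. For each ideal $J$ of $B$ there is a central projection $p_J\in I(B)$, acting as a unit on $J$, such that $zJ=0$ if and only if $zp_J=0$.

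**2.3. Lemma.** *Let $J$ be an ideal of $B$.*

*(i) If $J$ is essential and $z\in I(B)$, then $\|z\|=\sup\{\|zj\|: j\in J,\ \|j\|\le 1\}$.*

*(ii) If $q\in I(B)$ is a central projection with $qJ\ne0$, then $q$ acts as a unit on some nonzero ideal contained in $J$.*

*Proof.* (i) Let $p\in I(B)^{**}$ be the limit of an approximate unit of $J$. The map $z\mapsto pzp$ is completely isometric on $B$, hence isometric by (2.2.1).

(ii) The homomorphism $z\mapsto z(1-qp_J)$ is not injective, so by (2.2.1) it kills some nonzero $b\in B$. Then $b=bqp_J$, and the ideal $BbJ$ has the required properties. □

## 3. Kishimoto's condition

The symbols $H,H',H_1,\dots$ always denote nonzero hereditary subalgebras of $B$. We write $H^\circ$ for the set of positive elements of norm one in $H$.

**3.1. Definition** ([KM2]). An element $x$ of a normed $B$-bimodule satisfies *Kishimoto's condition* if $\inf_{h\in H^\circ}\|hxh\|=0$ for every $H$. A bimodule is *aperiodic* if all its elements satisfy this condition. The inclusion $B\subseteq A$ is *aperiodic* if the bimodule $A/B$ is.

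We let $\mathcal K$ be the set of elements of $A$ satisfying Kishimoto's condition. We shall need the following result.

**3.2. Theorem** ([KM3, §3]). *$I(B)$ contains no nonzero aperiodic $B$-sub-bimodule.*

A state $\omega$ of $A$ or of $B$ *lives on* $H$ if $\|\omega|_H\|=1$. For $a\in A$ put
$$W(a,H)=\overline{\{\omega(a):\ \omega\text{ is a state of }A\text{ living on }H\}}.$$
This is a compact convex set which decreases with $H$. For $h\in H^\circ$ and any state $\omega$, the functional $\omega(h\cdot h)$ is $\omega(h^2)$ times a state living on $H$. Since the norm is at most twice the numerical radius,
$$\|hah-\lambda h^2\|\le 2\max\{|z-\lambda|: z\in W(a,H)\},\qquad h\in H^\circ,\ \lambda\in\mathbb C. \tag{3.3}$$
For $0<\eta<1$, let $H(h,\eta)\subseteq H$ be the hereditary subalgebra generated by $(h-1+\eta)_+$. The cyclic vector $\xi$ of a state $\omega$ living on it satisfies $\|h\xi-\xi\|\le\eta$, so
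$$\|\omega-\omega(h\cdot h)\|\le 2\eta. \tag{3.4}$$
Consequently $a\in\mathcal K$ if and only if, for all $H$ and $\varepsilon>0$, there is $H'\subseteq H$ such that $W(a,H')$ lies within $\varepsilon$ of $0$.

**3.5. Proposition.**

*(i) $\mathcal K$ is a closed self-adjoint $B$-bimodule, and $M^*\mathcal KM\subseteq\mathcal K$ for every slice $M$.*

*(ii) Let $a\in A$. Suppose that for each $\varepsilon>0$ there is an essential ideal $J$ of $B$ with ${\rm dist}(aj,\mathcal K)\le\varepsilon$ for all contractions $j\in J$. Then $a\in\mathcal K$.*

*(iii) Every pseudo-expectation vanishes on $\mathcal K$.*

*Proof.* (i) The description by numerical ranges shows that $\mathcal K$ is a closed self-adjoint subspace. By polarization it remains to show that $m^*am\in\mathcal K$ for $a\in\mathcal K$ and $m$ a normalizer; the case $M=B$ then gives the bimodule property.

Fix $H$. We may assume $mH\neq0$, and choose $h\in H_+$ such that $z=mh$ has norm one. Let $H_1$ be generated by $(zz^*-\frac12)_+$. Let $g$ be continuous, with $g(0)=0$ and $g(t)=1/t$ for $t\ge\frac12$, and put $v=hz^*g(zz^*)$. Then $mv=zz^*g(zz^*)$ acts as a unit on $H_1$.

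For $k\in H_1^\circ$ the element $w=vkv^*$ lies in $H_+$. Since $mwm^*=k$, we have $\|w\|\ge\|m\|^{-2}$. Moreover
$$w(m^*am)w=v(kak)v^*.$$
As $\|kak\|$ can be made arbitrarily small, the elements $w/\|w\|$ do the job.

(ii) Given $H$, we have $H\cap J\ne0$. Choose a positive contraction $j\in H\cap J$ acting as a unit on some $H_1\subseteq H$. Then $W(a,H')=W(aj,H')$ for all $H'\subseteq H_1$, and this lies within $2\varepsilon$ of $0$ for suitable $H'$.

(iii) $E(\mathcal K)$ is an aperiodic sub-bimodule of $I(B)$, so (3.2) applies. □

The following ideal is a relative of the gray ideal of [EP] and of the hidden ideal of [KM2].

**3.6. Proposition.** *The set $\mathfrak g=\{a\in A: a^*a\in\mathcal K\}$ is the largest aperiodic ideal of $A$, and it contains every positive element of $\mathcal K$. Moreover:*

*(i) $\mathfrak g\cap B=0$;*

*(ii) $\mathfrak g=0$ if $B$ detects ideals in $A$, or if some pseudo-expectation is almost faithful;*

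*(iii) the corresponding ideal for the regular inclusion $B\subseteq A/\mathfrak g$ is zero.*

*Proof.* The positive elements of $\mathcal K$ form a closed hereditary cone, so $\mathfrak g$ is a closed left ideal. By (3.5.i) it is invariant under right multiplication by normalizers, so it is an ideal. Taking square roots we see that $\mathfrak g$ and $\mathcal K$ have the same positive elements. This gives the first sentence, and (i) and (ii) follow from (3.5.iii).

For (iii), let $a\ge0$ be such that $a+\mathfrak g$ satisfies Kishimoto's condition. Given $H$ and $\varepsilon$, pick $h\in H^\circ$ and $y\in\mathfrak g$ with $\|hah-y\|<\varepsilon$. Then pick $H'\subseteq H(h,\eta)$ with $W(y,H')$ within $\varepsilon$ of $0$. By (3.4), $W(a,H')$ is within $2\varepsilon+2\eta\|a\|$ of $0$. So $a\in\mathcal K$, whence $a\in\mathfrak g$. □

## 4. Numerical ranges of normalizers

For a pure state $\varphi$ of $B$, let $W(a,\varphi)$ be the set of values taken at $a$ by the states of $A$ extending $\varphi$. If $\varphi$ lives on $H$, then $W(a,\varphi)\subseteq W(a,H)$. After shrinking $H$ this is almost an equality.

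**4.1. Lemma.** *Given $a\in A$, $H$ and $\delta>0$, there is $H'\subseteq H$ such that $W(a,H')$ lies within $\delta$ of $W(a,\varphi)$ for every pure state $\varphi$ of $B$ living on $H'$.*

*Proof.* We first claim that, if a pure state $\varphi$ lives on $H$, then there is $H_1\subseteq H$ such that $W(a,H_1)$ lies within $\delta/2$ of $W(a,\varphi)$.

The state $\varphi|_H$ is pure, so by excision [AAP, 2.2] there is a net $h_i\in H^\circ$ with
$$\|h_ibh_i-\varphi(b)h_i^2\|\to0,\qquad b\in H.$$
If the claim fails, then on each $H(h_i,\eta)$ there lives a state $\omega_{i,\eta}$ of $A$ whose value at $a$ is farther than $\delta/2$ from $W(a,\varphi)$. By (3.4), $\omega_{i,\eta}\to\varphi$ pointwise on $H$, as $i\to\infty$ and $\eta\to0$. A weak\* cluster point $\omega$ is therefore a state. It extends $\varphi$, because states of hereditary subalgebras have unique state extensions. So $\omega(a)\in W(a,\varphi)$, a contradiction.

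If the lemma were false, the claim would give $H\supseteq H_1\supseteq H_2\supseteq\cdots$ and points $\lambda_k\in W(a,H_k)$ at distance at least $\delta/2$ from $W(a,H_{k+1})$. The bounded sequence $(\lambda_k)$ would then be $\delta/2$-separated, which is impossible. □

Fix a slice $M$ and put $C=C^*(B\cup M)$. For an irreducible representation $\pi$ of $B$ on $K_\pi$, the representation of $B$ on $M\otimes_\pi K_\pi$ is zero or irreducible. We say that $M$ *fixes* $\pi$ if it is equivalent to $\pi$. Let $\mathcal E(\pi)$ be the set of representations of $C$ on $K_\pi$ which extend $\pi$.

**4.2. Lemma.** *Let $m\in M$, let $\xi\in K_\pi$ be a unit vector, and let $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$.*

*(i) If $M$ does not fix $\pi$, then $W(m,\varphi)=\{0\}$.*

*(ii) If $M$ fixes $\pi$, then $W(m,\varphi)$ is the closed convex hull of $\{\langle\rho(m)\xi,\xi\rangle:\rho\in\mathcal E(\pi)\}$. Any two members of $\mathcal E(\pi)$ agree on $M$ up to a scalar of modulus one.*

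*Proof.* The states of $C$ extending $\varphi$ form a weak\* compact face, and all of them extend to $A$. So $W(m,\varphi)$ is the closed convex hull of the numbers $\omega(m)$, where $\omega$ is a pure state of $C$ extending $\varphi$.

Let $\sigma$ be the GNS representation of such an $\omega$, acting on $K$. Identify its cyclic vector with $\xi$, and $\sigma(B)\xi$ with $K_\pi$. For any $B$-invariant subspace $K_0$ equivalent to $\pi$, the algebra $B$ acts on $\sigma(M)K_0$ as it does on $M\otimes_\pi K_\pi$. In case (i) it follows that $\sigma(M)K_\pi\perp K_\pi$, so $\omega(m)=0$.

In case (ii), the $\pi$-isotypic part of $K$ is invariant under $M$ and $M^*$, so it is all of $K$. Hence $\sigma(B)'$ is a type I factor, and $\sigma(M)K=K=\sigma(M^*)K$. The formula
$$\gamma(t)\,\sigma(n)\zeta=\sigma(n)\,t\zeta,\qquad t\in\sigma(B)',\ n\in M,\ \zeta\in K,$$
defines a \*-automorphism $\gamma$ of $\sigma(B)'$. Indeed $\gamma(t)$ is well defined and bounded because $t$ commutes with $\sigma(M^*M)$, and the inverse of $\gamma$ is defined in the same way from $M^*$.

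Write $\gamma={\rm Ad}\,w$, with $w$ a unitary in $\sigma(B)'$. Since $\gamma(w)=w$, the unitary $w$ commutes with $\sigma(M)$, and so is a scalar. Thus $\gamma$ is trivial, which means that $\sigma(B)'=\sigma(C)'=\mathbb C$. So $K=K_\pi$ and $\sigma\in\mathcal E(\pi)$. Conversely, each $\rho\in\mathcal E(\pi)$ gives a state of $C$ extending $\varphi$.

Finally, for $\rho,\rho'\in\mathcal E(\pi)$, the map $\rho(n)\zeta\mapsto\rho'(n)\zeta$ extends to a unitary of $K_\pi$ commuting with $\pi(B)$, hence to a scalar. □

The following is our key technical result.

**4.3. Proposition.** *Let $m\in M$ and $x={\rm Re}\,m$. Given $H$ and $\varepsilon>0$, there is $H'\subseteq H$ such that, writing $W(x,H')=[\alpha,\beta]$, one of the following holds.*

*(A) $W(m,H')$ lies within $\varepsilon$ of $0$.*

*(B) $M$ fixes every irreducible $\pi$ with $\pi(H')\ne0$, and for each such $\pi$ there are $\rho^+_\pi,\rho^-_\pi\in\mathcal E(\pi)$ with*
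$$\rho_\pi^+(hxh)\ge(\beta-\varepsilon)\pi(h^2),\qquad \rho_\pi^-(hxh)\le(\alpha+\varepsilon)\pi(h^2),\qquad h\in H'_+.$$

*Proof.* We may assume $\|m\|\le1$. Choose $\delta>0$ with $2\delta+\sqrt{8\delta}\le\varepsilon$, and take $H'$ from (4.1) for $a=m$. Let $r$ be the largest modulus of a point of $W(m,H')$, and suppose that (A) fails, so that $r>\varepsilon$.

Let $\pi(H')\ne0$. For a unit vector $\xi\in\pi(H')K_\pi$, the corresponding state $\varphi_\xi$ lives on $H'$. So the largest modulus in $W(m,\varphi_\xi)$ lies in $[r-\delta,r]$. By (4.2), $M$ fixes $\pi$ and
$$r-\delta\le|\langle\rho(m)\xi,\xi\rangle|\le r,\qquad \rho\in\mathcal E(\pi).$$

For fixed $\rho$, the numbers $\langle\rho(m)\xi,\xi\rangle$ form a convex set, by the Toeplitz–Hausdorff theorem. Any two of them, $z_1$ and $z_2$, therefore satisfy
$$|z_1-z_2|^2=2|z_1|^2+2|z_2|^2-4\left|\tfrac{z_1+z_2}2\right|^2\le4r^2-4(r-\delta)^2\le8\delta.$$

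Now fix one such vector $\xi_0$. By the choice of $H'$ and (4.2.ii), some $\rho^+_\pi\in\mathcal E(\pi)$ has $\langle\rho^+_\pi(x)\xi_0,\xi_0\rangle\ge\beta-2\delta$. Then $\langle\rho^+_\pi(x)\xi,\xi\rangle\ge\beta-\varepsilon$ for all unit vectors $\xi\in\pi(H')K_\pi$, as required. One finds $\rho_\pi^-$ in the same way. □

**4.4. Corollary.** *With $H',\alpha,\beta$ as in (4.3), there are pseudo-expectations $E^+$ and $E^-$ such that*
$$hE^+(x)h\ge(\beta-2\varepsilon)h^2,\qquad hE^-(x)h\le(\alpha+2\varepsilon)h^2,\qquad h\in H'_+.$$

*Proof.* We always have $\alpha h^2\le hxh\le\beta h^2$. In case (A), $\beta-\alpha\le2\varepsilon$, so any pseudo-expectation will do.

In case (B), let $\pi$ run through representatives of the irreducible representations of $B$. By Arveson's theorem choose c.p.c. maps $\psi_\pi^\pm:A\to B(K_\pi)$, extending $\rho_\pi^\pm$ if $\pi(H')\neq0$, and extending $\pi$ otherwise. These are $B$-bimodule maps, so in the latter case they kill $hxh$ and $h^2$.

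Since $\bigoplus\pi$ is faithful, there is a c.p.c. map $\Psi:B(\bigoplus K_\pi)\to I(B)$ with $\Psi\circ\bigoplus\pi={\rm id}_B$. Put $E^\pm=\Psi\circ\bigoplus\psi_\pi^\pm$. □

Call $a\in A$ *tame* if, for all $H$ and $\varepsilon>0$, some $W(a,H')$ with $H'\subseteq H$ has diameter at most $\varepsilon$. The tame elements form a closed subspace. By (3.3), their images in $A/B$ satisfy Kishimoto's condition. So the inclusion is aperiodic as soon as the real part of every normalizer is tame.

**4.5. Theorem.**

*(i) A slice is aperiodic if and only if every pseudo-expectation vanishes on it.*

*(ii) A slice which is not aperiodic contains a nonzero slice $N$ such that $NL=LN$ for all ideals $L$ of $B$.*

*(iii) A regular inclusion is aperiodic if and only if it has a unique pseudo-expectation.*

*Proof.* (i) One direction is (3.5.iii). If all pseudo-expectations vanish on $M$, then (4.4) gives $-2\varepsilon\le\alpha\le\beta\le2\varepsilon$. So ${\rm Re}\,m\in\mathcal K$ for all $m\in M$, and therefore $M\subseteq\mathcal K$.

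(ii) This also follows from [KM3, §4]. Since $M$ is not aperiodic, case (B) of (4.3) occurs for some $m$, $H$ and $\varepsilon$. Put $J=BH'B$ and $N=MJ$. Then $S(N)=J$, and the Rieffel homeomorphism of $N$ is the identity on the spectrum of $J$. Hence $R(N)=J$ and $NLN^*=L\cap J$, so $NL=NLN^*N=LN$.

(iii) If $E^+=E^-$ in (4.4), then $\beta-\alpha\le4\varepsilon$. So uniqueness makes the real part of every normalizer tame. The converse is [KM3, Theorem 3.6]: the difference of two pseudo-expectations factors through $A/B$, so it is zero by (3.2). □

## 5. Inner and quasi-inner slices

**5.1. Lemma.** *Let $E$ be a pseudo-expectation and $M$ a slice. There is a central element $\tau\in I(B)$, with $0\le\tau\le1$, such that*
$$E(m)^*E(n)=\tau\,m^*n,\qquad m,n\in M.$$

*Proof.* For $m,n,x,y\in M$, bimodularity gives
$$E(m)^*E(n)\,x^*y=E(m)^*\,nx^*\,E(y)=E(xn^*m)^*E(y)=m^*n\,E(x)^*E(y).$$
Choose a contractive approximate unit for $S(M)$ consisting of finite sums $e_i=\sum_kx_{ik}^*x_{ik}$, with $x_{ik}\in M$. Put $\tau_i=\sum_kE(x_{ik})^*E(x_{ik})$, so that $0\le\tau_i\le e_i$. Then
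$$m^*n\,\tau_i=E(m)^*E(ne_i)\longrightarrow E(m)^*E(n),$$
and taking adjoints shows that $\tau_i\,m^*n$ has the same limit.

Represent $I(B)$ faithfully on a Hilbert space $K$. By injectivity there is a conditional expectation $\Pi:B(K)\to I(B)$. Let $t$ be a weak\* cluster point of the $\tau_i$, and put $\tau=\Pi(t)p_{S(M)}$. Then
$$\tau m^*n=E(m)^*E(n)=m^*n\tau.$$
In particular $\tau$ commutes with $S(M)$. For $b\in B$ it follows that $(\tau b-b\tau)S(M)=0$, so $\tau b=b\tau$ by (2.2.3). Thus $\tau$ is central by (2.2.2). □

**5.2. Definition.** An *embedding* of a slice $N$ is a $B$-bimodule map $\theta:N\to I(B)$ such that $\theta(m)^*\theta(n)=m^*n$. A slice $N$ is

- *inner* if it has an embedding with range in $B$;
- *quasi-inner* if $NL=LN$ for all ideals $L$ of $B$, and $N$ contains no nonzero aperiodic slice.

Embeddings are isometric. So, by (3.2), a nonzero slice with an embedding is not aperiodic. If $\theta_1$ and $\theta_2$ embed $N_1$ and $N_2$, then $n_1n_2\mapsto\theta_1(n_1)\theta_2(n_2)$ preserves inner products, and therefore defines an embedding of $N_1N_2$.

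**5.3. Lemma.** *If a pseudo-expectation $E$ does not vanish on a slice $M$, then some nonzero subslice of $M$ has an embedding. If moreover $E(M)\subseteq B$, this subslice may be taken inner.*

*Proof.* With $\tau$ as in (5.1) we have $\tau S(M)\ne0$. Since the center of $I(B)$ is monotone complete, there are $\delta>0$ and a central projection $q$ with $\tau q\ge\delta q$ and $qS(M)\ne0$. By (2.3.ii), $q$ acts as a unit on a nonzero ideal $L\subseteq S(M)$.

Let $g$ be continuous on $[0,1]$, with $g(t)=t^{-1/2}$ for $t\ge\delta$. Then $\theta(n)=E(n)g(\tau)$ is an embedding of $ML$. If $E(M)\subseteq B$, then $\tau S(M)\subseteq B$. Hence $\tau L\subseteq L$ and $g(\tau)L\subseteq L$, so $\theta(ML)\subseteq B$. □

**5.4. Definition.** A set $\mathfrak N$ of slices is a *normal family* if

1. it contains all ideals of $B$ and is closed under products and adjoints,
2. $M^*NM\in\mathfrak N$ for every $N\in\mathfrak N$ and every slice $M$,
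3. $NL=LN$ for every $N\in\mathfrak N$ and every ideal $L$ of $B$.

A slice is *$\mathfrak N$-free* if it contains no nonzero member of $\mathfrak N$.

**5.5. Proposition.** *The inner slices form a normal family, and so do the quasi-inner slices. A slice containing no nonzero quasi-inner slice is aperiodic.*

*Proof.* Let $\theta:N\to B$ be an embedding. Its range is the ideal $J=S(N)$. Property (3) for $N$ follows from $JL=LJ$, and in particular $R(N)\subseteq J$. For $m,n,p\in N$,
$$\theta(m)\theta(n)^*\theta(p)=\theta(mn^*p)=mn^*\theta(p),$$
so $\theta(m)\theta(n)^*=mn^*$. Hence $n^*\mapsto\theta(n)^*$ embeds $N^*$ in $B$. The map $m^*nm'\mapsto m^*\theta(n)m'$ preserves inner products, and so embeds $M^*NM$ in $B$. Products were dealt with above, so the inner slices form a normal family.

We turn to quasi-inner slices. Ideals are quasi-inner, and adjoints present no difficulty. Property (3) passes to products. It also passes to $M^*NM$, because
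$$M^*NML=M^*N(MLM^*)M=M^*(MLM^*)NM=LM^*NM.$$
If $X\subseteq M^*NM$ is an aperiodic slice, then $MXM^*\subseteq N$ is aperiodic by (3.5.i), hence zero. So $X=S(M)XS(M)=0$.

Next let $N_1,N_2$ be quasi-inner, and let $X\subseteq N_1N_2$ be a nonzero slice. For each nonzero ideal $L\subseteq S(X)$ we have
$$0\neq XL=(N_1L)(N_2L).$$
Applying (4.5.i) and (5.3), first within $N_1$ and then within $N_2$, we find such an $L$ for which both factors have embeddings. Then $XL$ has an embedding, so $X$ is not aperiodic. Thus $N_1N_2$ is quasi-inner.

Finally, suppose $M$ is not aperiodic. By (4.5.i) and (5.3) it contains a nonzero slice $N$ with an embedding. No nonzero subslice of $N$ is aperiodic, so (4.5.ii), applied to $N$, gives a nonzero quasi-inner slice. □

**5.6. Definition.** $B^{\rm v}$ and $B^{\rm q}$ denote the closed linear spans of the inner slices and of the quasi-inner slices, respectively.

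These are C\*-algebras, and $B\subseteq B^{\rm v}\subseteq B^{\rm q}$. An inner slice is the range of the virtual commutant $\theta^{-1}$, so (Max′) implies $B^{\rm v}=B$.

Conversely, a virtual commutant defined on $J$ is multiplication by an element of $J'\cap M(JAJ)$ [KM1, §4]. That element is a linear combination of unitaries $u$ in the same algebra, and each $uJ$ is an inner slice. So $B^{\rm v}$ is the closed span of the ranges of all virtual commutants. If $B$ is abelian, property (3) forces a slice to commute with $B$ elementwise, and hence $B^{\rm v}=B^{\rm q}=B'\cap A$.

---

## PART TWO: Fell bundle models

---

## 6. The Fell bundle of a normal family

Throughout this section $\mathfrak N$ is a normal family and $D$ is the closed span of its members. For $N\in\mathfrak N$ and any slice $M$,
$$NM=N(MM^*)M=M(M^*NM).$$
It follows that $DM=MD$. Hence $DM$ is a slice for the inclusion $D\subseteq A$, which is therefore regular, and $(DM)(DM')=DMM'$. Also, $DJ$ is an ideal of $D$ for each ideal $J$ of $B$.

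**6.1. Definition.** An inverse semigroup $\mathfrak T$ of slices for $D\subseteq A$ is *admissible* for $\mathfrak N$ if

1. $D\in\mathfrak T$, and the members of $\mathfrak T$ span a dense subspace of $A$,
2. each $X\in\mathfrak T$ is contained in $DM$ for some slice $M$ of $B\subseteq A$,
3. for each $X\in\mathfrak T$, the ideal $I_X=X\cap D$ of $D$ is the closed span of the members of $\mathfrak T$ it contains.

The set of all slices satisfying (2) is admissible. If $A$ is separable there is a countable admissible semigroup: start from $D$ and countably many $DM$ with dense span, and close up under products, adjoints and $X\mapsto X\cap D$.

Fix an admissible $\mathfrak T$, and let $\mathcal A$ be the Fell bundle over $\mathfrak T$ whose fiber over $X$ is $X$ itself. The inclusion maps induce a surjective homomorphism $\Phi:C^*(\mathcal A)\to A$.

We recall the definition of the essential algebra from [KM2, §4]. There is a c.p.c. map $EL:C^*(\mathcal A)\to M_{\rm loc}(D)$ such that, for $x\in X$,
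$$EL(x\delta_X)\,k=xk\quad(k\in I_X),\qquad EL(x\delta_X)\,k=0\quad(k\in I_X^\perp).$$
The algebra $C^*_{\rm ess}(\mathcal A)$ is the quotient of $C^*(\mathcal A)$ by the largest ideal contained in $\ker EL$. The bundle is *aperiodic* if each $XI_X^\perp$ is an aperiodic $D$-bimodule. In that case the inclusion $D\subseteq C^*_{\rm ess}(\mathcal A)$ is aperiodic [KM2, Proposition 6.3].

Let $A_0$ be the closed span of the $\mathfrak N$-free slices. For a slice $M$, let $J_M$ be the ideal generated by the $S(N)$, with $N\in\mathfrak N$ and $N\subseteq M$.

**6.2. Lemma.** *$A_0$ is a self-adjoint $D$-bimodule. For each slice $M$ one has*
$$M^*A_0M\subseteq A_0,\qquad MJ_M\subseteq D,\qquad MJ_M^\perp\subseteq A_0.$$

*Proof.* Let $Y$ be $\mathfrak N$-free. Clearly so is $Y^*$. Let $N,N'\in\mathfrak N$. If $N'\subseteq NY$, then $N^*N'\subseteq Y$ is zero, so $N'=NN^*N'=0$. If $N'\subseteq M^*YM$, then $MN'M^*\subseteq Y$ is zero, so $N'=0$. Thus $NY$ and $M^*YM$ are $\mathfrak N$-free.

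The second inclusion holds because $MS(N)=N$ for $N\subseteq M$. For the third, a member $N\subseteq MJ_M^\perp$ of $\mathfrak N$ has $S(N)\subseteq J_M\cap J_M^\perp=0$. □

**6.3. Definition.** An element $a\in A$ is *negligible* if, for every $\varepsilon>0$, there is an essential ideal $J$ of $B$ such that ${\rm dist}(aj,A_0)\le\varepsilon$ for all contractions $j\in J$.

**6.4. Theorem.** *Suppose that $0$ is the only positive negligible element. Then there is a faithful c.p.c. map $F:A\to M_{\rm loc}(D)$ with $F\circ\Phi=EL$, and $\Phi$ induces an isomorphism $C^*_{\rm ess}(\mathcal A)\cong A$.*

*Proof.* STEP 1: $\|d\|\le\|d+y\|$ for all $d\in D$ and $y\in A_0$. In particular $D\cap A_0=0$.

Suppose not. Multiplying by $d^*$ and taking real parts, we may assume that $d\ge0$, $y=y^*$, and $\|d+y\|<t<\|d\|$ for some $t$. With $f=(d-t)_+$ we get $f(d+y)f\le tf^2$, that is,
$$0\ne f^3\le-fyf\in A_0.$$
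Elements of $A_0$ are negligible, so this contradicts the hypothesis.

STEP 2: If $J$ is an essential ideal of $B$, then $DJ$ is essential in $D$.

Indeed, if $d\in D$ and $dJ=0$, then $d^*d$ is negligible.

STEP 3: For every finite sum $u=\sum_ix_i\delta_{X_i}$ there is an essential ideal $J$ of $B$ such that
$$EL(u)k\in D\quad\text{and}\quad\Phi(u)k-EL(u)k\in A_0,\qquad k\in DJ. \tag{6.4.1}$$

Finite intersections of essential ideals are essential, so we may assume $u=x\delta_X$, with $x\in X\subseteq DM$. Take $J=J_M+J_M^\perp$.

If $k\in DJ_M$, then $xk\in X\cap D=I_X$ by (6.2). The elements $xk$ and $EL(u)k$ agree as multipliers on $I_X$, and both vanish on $I_X^\perp$. So they are equal.

If $k\in DJ_M^\perp$, then $Xk\subseteq A_0$ by (6.2). Hence $I_Xk\subseteq D\cap A_0=0$, so $k\in I_X^\perp$ and $EL(u)k=0$. This proves (6.4.1).

STEP 4: Conclusion.

By (6.4.1) and Step 1, $\|EL(u)k\|\le\|\Phi(u)\|\,\|k\|$ for $k\in DJ$. By Step 2 and (2.3.i), applied to $D$, we get $\|EL(u)\|\le\|\Phi(u)\|$. So $EL=F\circ\Phi$ for a c.p.c. map $F$.

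Suppose $F(a)=0$. Given $\varepsilon>0$, choose a finite sum $u$ with $\|a-\Phi(u)\|<\varepsilon$, so that $\|EL(u)\|<\varepsilon$. By (6.4.1), ${\rm dist}(aj,A_0)\le2\varepsilon$ for all contractions $j\in J$. Thus $a$ is negligible, and it follows that $F$ is faithful.

Therefore $\ker\Phi$ is the largest ideal contained in $\ker EL$. □

## 7. Fell bundle models for regular inclusions

Call a pseudo-expectation $E$ *local* if, for each normalizer $m$, there is an essential ideal $J$ of $B$ with $E(m)J\subseteq B$. Conditional expectations are local. We can now prove our main result.

**7.1. Theorem.** *Let $B\subseteq A$ be a regular inclusion of C\*-algebras.*

*(a) Suppose that $A$ has no nonzero aperiodic ideal. This holds if $B$ detects ideals in $A$, or if there is an almost faithful pseudo-expectation. Let $\mathcal A$ be the Fell bundle of any semigroup admissible for the quasi-inner slices. Then the inclusion maps induce an isomorphism*
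$$C^*_{\rm ess}(\mathcal A)\cong A,$$
*carrying the unit fiber onto $B^{\rm q}$. The bundle $\mathcal A$ and the inclusion $B^{\rm q}\subseteq A$ are aperiodic. This inclusion has exactly one pseudo-expectation, which is faithful and takes values in $M_{\rm loc}(B^{\rm q})$.*

*For an arbitrary regular inclusion, all of this holds for $B\subseteq A/\mathfrak g$.*

*(b) Suppose that there is an almost faithful local pseudo-expectation. Let $\mathcal A$ be the Fell bundle of any semigroup admissible for the inner slices. Then the inclusion maps induce an isomorphism $C^*_{\rm ess}(\mathcal A)\cong A$, carrying the unit fiber onto $B^{\rm v}$.*

*Proof.* (a) Here $D=B^{\rm q}$. By (5.5) we have $A_0\subseteq\mathcal K$, so negligible elements lie in $\mathcal K$ by (3.5.ii). By (3.6), $\mathcal K$ contains no nonzero positive element. Hence (6.4) gives the isomorphism and the faithful map $F$.

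We next show that $A_0$ is aperiodic as a $D$-bimodule. Let $y\in A_0$, let $G$ be a nonzero hereditary subalgebra of $D$, and pick a nonzero $k\in G_+$. Since $k^2\notin\mathcal K$, there are $H\subseteq B$ and $c>0$ such that $\|kh\|^2\ge c$ for all $h\in H^\circ$. Since $kyk\in A_0\subseteq\mathcal K$, there is $h\in H^\circ$ with $\|hkykh\|<\varepsilon$. Put $z=kh$ and $w=zz^*/\|z\|^2$. Then $w\in G^\circ$ and
$$\|wyw\|\le\|z^*yz\|/\|z\|^2<\varepsilon/c,$$
as desired.

Now let $X\subseteq DM$ belong to $\mathfrak T$, and let $y\in XI_X^\perp$. For $k\in DJ_M$ we have $yk\in I_X\cap XI_X^\perp=0$. For $k\in DJ_M^\perp$ we have $yk\in A_0$. The ideal $D(J_M+J_M^\perp)$ is essential in $D$, so (3.5.ii), applied to $D\subseteq A$, shows that $y$ satisfies Kishimoto's condition over $D$.

Thus $\mathcal A$ is aperiodic, and hence so is $D\subseteq A$. By (4.5.iii), $F$ is its only pseudo-expectation. The last assertion follows from (3.6.iii).

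(b) Let $E$ be the given map. We first show that $E(A_0)=0$. Suppose $E(m)\ne0$ for some $m$ in a slice $M$, and choose an essential $J$ with $E(m)J\subseteq B$. Then $E$ maps the subslice $BmJ$ into $B$, and does not vanish on it. By (5.3), $M$ contains a nonzero inner slice, so it is not free.

Let $a\ge0$ be negligible, with $\varepsilon$ and $J$ as in (6.3), and let $(e_i)$ be an approximate unit for $J$. Let $m$ be a contraction in a slice $M$. By the Rieffel correspondence, the ideal
$$J'=M^*JM+S(M)^\perp$$
is essential in $B$, and $MJ'\subseteq JM$. For a contraction $j\in J'$ we therefore have
$$E(m^*am)\,j=\lim_iE(m^*\,ae_i\,mj).$$
Since $E(M^*A_0M)=0$ by (6.2), this has norm at most $\varepsilon$. By (2.3.i), and as $\varepsilon$ is arbitrary, $E(m^*am)=0$.

So the closed left ideal $\{y:E(y^*y)=0\}$ contains $a^{1/2}m$ for every normalizer $m$, and hence contains the ideal generated by $a$. As $E$ is almost faithful, $a=0$. Now apply (6.4). □

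**7.2. Remark.** Let us check that (b) contains the decomposition theorem of [E] and [KM1]. Assume (Max′), so that $B^{\rm v}=B$, and let $E$ be an almost faithful conditional expectation.

For a slice $M$ put $J=M\cap B$, which equals $J_M$. Then $E$ is the identity on $MJ=J$ and vanishes on $MJ^\perp$. So the element $\tau$ of (5.1) acts on $S(M)$ as the projection $p_J$. Hence $L=\tau S(M)$ is a complemented ideal of $S(M)$ containing $J$. Moreover $E$ embeds $ML$ in $B$, so $ML$ is inner and $ML\subseteq B$. Therefore $L=J$.

Thus $M\cap B$ is complemented in $S(M)$ for every $M$. By [KM1, §2.3] the bundle is *closed*, so the expectation defining the reduced algebra is $B$-valued and coincides with $EL$. The essential and reduced algebras then agree.

Part (b) is not a special case of (a), since noncommutative Cartan inclusions need not be aperiodic [KM1].

## 8. Detecting ideals in intermediate algebras

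**8.1. Theorem.** *For a regular inclusion $B\subseteq A$ the following are equivalent:*

*(i) $B$ detects ideals in every C\*-algebra between $B$ and $A$;*

*(ii) the inclusion is aperiodic, and $B$ detects ideals in $A$;*

*(iii) $\mathfrak g=0$, and the inclusion $B\to I(B)$ extends to an injective homomorphism $B^{\rm q}\to I(B)$;*

*(iv) there is exactly one pseudo-expectation, and it is faithful.*

*In this case $A$ is the essential algebra of an aperiodic Fell bundle whose unit fiber lies between $B$ and $I(B)$.*

*Proof.* (i) ⇒ (ii): We must show that $x={\rm Re}\,m$ is tame, for $m$ in a slice $M$. Apply (4.3). In case (A) we have $\beta-\alpha\le2\varepsilon$.

In case (B), put $J=BH'B$ and $\rho=\bigoplus_\pi\rho_\pi^-$, the sum being over the irreducible $\pi$ with $\pi(J)\ne0$. This is a representation of $C=C^*(B\cup M)$, and it is faithful on $J$. The set $JCJ\cap\ker\rho$ is an ideal of the intermediate C\*-algebra $B+JCJ$. If $b\in B$ lies in this ideal, then $bJ=0$ and $b\in JCJ$, so $b=0$. By (i), $\rho$ is faithful on $JCJ$.

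The second inequality in (4.3.B) thus lifts to
$$hxh\le(\alpha+\varepsilon)h^2,\qquad h\in H'_+.$$
Applying a state living on $H'$, and letting $h$ run through an approximate unit, we get $\beta\le\alpha+\varepsilon$. So $x$ is tame.

(ii) ⇒ (iii): We have $\mathfrak g=0$ by (3.6). Let $E$ be the pseudo-expectation. Given $a\in A$, $H$ and $\varepsilon$, there are $h\in H^\circ$ and $b\in B$ with $\|hah-b\|<\varepsilon$, and then
$$\|hah-E(hah)\|<2\varepsilon. \tag{8.1.1}$$
So $\ker E\subseteq\mathcal K$, and $E$ is faithful by (3.6).

Let $N$ be quasi-inner, and let $\tau$ be given by (5.1). Suppose $(1-\tau)S(N)\ne0$. As in the proof of (5.3), there are $t<1$ and a nonzero ideal $L\subseteq S(N)$ such that $\|E(n)\|\le t\|n\|$ for all $n\in NL$. Taking $a=n$ in (8.1.1) gives $(1-t)\|hnh\|<2\varepsilon$. So $NL$ is aperiodic, a contradiction.

Therefore $E(n)^*E(n)=n^*n=E(n^*n)$ for $n\in N$, and likewise for $N^*$. Thus $B^{\rm q}$ lies in the multiplicative domain of $E$, and $E|_{B^{\rm q}}$ is an injective homomorphism.

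(iii) ⇒ (iv): View $B^{\rm q}$ inside $I(B)$, which is then its injective envelope as well. Let $E$ be any pseudo-expectation for $B\subseteq A$. Its restriction to $B^{\rm q}$ extends to a c.p.c. map $I(B)\to I(B)$, which is the identity by (2.2.1). So $E$ is a pseudo-expectation for $B^{\rm q}\subseteq A$. By (7.1.a) there is only one of these, and it is faithful.

(iv) ⇒ (i): This is due to Pitts and Zarikian [PZ, 3.5]. If $L$ is an ideal of an intermediate algebra with $L\cap B=0$, then the projection $B+L\to B$ extends to a pseudo-expectation vanishing on $L$. So $L=0$.

The last sentence follows from (iii) and (7.1.a). □

Applying (iv) ⇒ (i) to $B^{\rm q}\subseteq A$, we obtain a uniqueness theorem in the spirit of [BN].

**8.2. Corollary.** *If $\mathfrak g=0$, then a representation of $A$, or of any C\*-algebra between $B^{\rm q}$ and $A$, is faithful as soon as it is faithful on $B^{\rm q}$.*

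## 9. The role of regularity

We now drop (2.1). Zarikian [Z1] has shown that (i) ⇒ (iv) in (8.1) fails without regularity. The same turns out to be true of (4.5.iii).

**9.1. Theorem.** *Every simple, unital, infinite-dimensional C\*-algebra $B$ admits a unital inclusion $B\subseteq A$ which has a unique pseudo-expectation but is not aperiodic. If $B$ is separable, so is $A$.*

*Proof.* For each pure state $\varphi$ of $B$, let $K_\varphi$ be its GNS space, with cyclic vector $\xi_\varphi$, and let $p_\varphi$ be the projection onto $\mathbb C\xi_\varphi$. View $B$ inside $\mathcal P=\prod_\varphi B(K_\varphi)$. Put $p=(p_\varphi)_\varphi$ and $A=C^*(B,p)$.

Every pure state $\varphi$ has an extension to $A$ with value $1$ at $p$, namely the vector state of $\xi_\varphi$. It also has one with value $0$ at $p$. To see this, let $\psi$ be the state of $B$ given by a unit vector of $K_\varphi$ orthogonal to $\xi_\varphi$. Identify $K_\psi$ with $K_\varphi$, and use the vector $\xi_\varphi$ in the coordinate $\psi$.

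Given $h\in B^\circ$, choose $\varphi$ with $\varphi(h)=1$. The two extensions take the values $1$ and $0$ at $hph$, and agree on $B$. So ${\rm dist}(hph,B)\ge\frac12$, and the inclusion is not aperiodic.

Let $E$ be a pseudo-expectation, extended to a unital c.p.c. map $\mathcal P\to I(B)$, and put $y=E(p)$. We claim that $y=0$.

Since $\mathcal P$ is injective, the inclusion $B\to\mathcal P$ extends to a unital c.p.c. map $\sigma:I(B)\to\mathcal P$. By (2.2.1), $E\circ\sigma$ is the identity. The Schwarz inequality gives
$$a^*a\le E\big(\sigma(a)^*\sigma(a)\big)\le E\big(\sigma(a^*a)\big)=a^*a,\qquad a\in I(B),$$
so the range of $\sigma$ lies in the multiplicative domain of $E$. For $a_1,\dots,a_n\in I(B)$, bounding the norm in each coordinate by the trace, we get
$$\Big\|\sum_i a_iya_i^*\Big\|\le\Big\|\sum_i\sigma(a_i)\,p\,\sigma(a_i)^*\Big\|\le\sup_\varphi\sum_i\|\sigma(a_i)\xi_\varphi\|^2\le\Big\|\sum_ia_i^*a_i\Big\|.$$

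Suppose that $\|y\|>\delta>0$, and let $G$ be the hereditary subalgebra of $I(B)$ generated by $(y-\delta)_+$. By (2.2.1), $I(B)$ is simple. It is also unital and infinite-dimensional, so $G$ has an infinite-dimensional irreducible representation. By Glimm's lemma, $G$ contains a copy of $C_0((0,1],M_n)$ for every $n$.

Hence there are $a_1,\dots,a_n\in G$ of norm one, with the $a_i^*a_i$ pairwise orthogonal and the $a_ia_i^*$ all equal. Since $a_iya_i^*\ge\delta a_ia_i^*$, the inequality above gives $n\delta\le1$. This is absurd for large $n$, and the claim is proved.

By the Schwarz inequality, $E(bpc)=0$ for all $b\in B$ and $c\in A$. These elements, together with $B$, span a dense subspace of $A$. So $E$ is uniquely determined. □
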